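# Sharp Sample Complexity Bounds for Hankel Nuclear Norm System Identification with White Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hankel nuclear norm minimization, the standard convex method for fitting a low order linear system to input-output data. Existing guarantees with few observations require inputs whose variance is shaped over time. For white Gaussian inputs, the integrator is known to need at least of order $n^{1/3}$ observations, where $n$ is the size of the Hankel matrix, but the true sample complexity has remained open. We determine it up to universal constants. Over systems with one output, $p$ inputs, order $r$ and spectral radius at most $\rho$, it equals $p\min\{\sqrt{rn},\,r/\sqrt{1-\rho}\}$. The integrator needs of order $\sqrt n$ observations. Well damped systems need only a constant multiple of their number of parameters, however large $n$ is. We also find the sample complexity of each individual stable system for long horizons, and prove corresponding error bounds in noise. The results do not depend on the Hankel singular values or require the poles to be separated.

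**Keywords.** Gaussian width, Hankel matrix, nuclear norm, statistical dimension, system identification, tangent cone.

## 1. Introduction

Consider a linear time-invariant system with $p$ inputs, one output and impulse response
$$h_t=GA^tB,\qquad t=0,1,2,\dots,\tag{1}$$
where $G\in\mathbb R^{1\times r}$, $A\in\mathbb R^{r\times r}$ and $B\in\mathbb R^{r\times p}$. We take the realization to be minimal, so that $r\ge1$ is the *order* of the system and the eigenvalues of $A$ are its *poles*. Fix a *horizon* $n\ge r$. We wish to recover $h=(h_0,\dots,h_{2n-2})$, a vector of dimension $d=(2n-1)p$, from
$$y=Xh+\sigma\xi,\qquad \xi\sim N(0,I_N).\tag{2}$$
Each of the $N$ rows of $X$ describes one experiment: the system starts at rest, is driven for $2n-1$ steps, and its last output is recorded. We say that the inputs are *white* if the entries of $X$ are independent standard normal variables, independent of $\xi$.

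For $x=(x_0,\dots,x_{2n-2})$ with $x_t\in\mathbb R^{1\times p}$, let $\mathcal H(x)$ be the $n\times np$ Hankel matrix with blocks $x_{i+j}$, $0\le i,j<n$. The matrix $\mathcal H(h)$ has rank $r$, which suggests the regularizer $f(x):=\|\mathcal H(x)\|_*$, the sum of the singular values. Without noise one solves
$$\text{minimize } f(x)\quad\text{subject to } Xx=y,\tag{3}$$
and with noise one uses the penalized estimator
$$\hat h_\lambda\in\operatorname*{argmin}_x\Big\{\tfrac12\|y-Xx\|^2+\lambda\sigma\sqrt{Np}\,f(x)\Big\}.\tag{4}$$

The nuclear norm heuristic was proposed for minimum order system approximation by Fazel, Hindi and Boyd (2001). Its Hankel form is now widely used; see Fazel et al. (2013). The guarantees of Recht, Fazel and Parrilo (2010) for unstructured matrices do not apply to it. The entry $x_t$ is repeated between $1$ and $n$ times in $\mathcal H(x)$, so white inputs are far from isotropic as measurements of the matrix.

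One remedy is to change the experiment. Cai et al. (2016) and Sun, Oymak and Fazel (2022) make the input variance at lag $t$ proportional to the number of repetitions of $x_t$, and prove recovery from $O(pr\log^2n)$ observations. The latter authors ask whether white inputs perform as well. They show that in general they do not: the integrator $h_t\equiv1$ needs $N\gtrsim n^{1/3}$. This left the actual performance with white inputs undetermined. To our knowledge, no general upper bound below the trivial order $np$ was known for (3).

An oracle who knows $G$ and $A$ faces a linear regression in the $pr$ entries of $B$. It needs $pr$ observations and has squared error of order $\sigma^2pr/N$. This raises the question we answer here: with white inputs, how do (3) and (4) compare with the oracle?

We prove (Corollaries 2.3 and 2.4) that, in the worst case over systems of order $r$ with poles of modulus at most $\rho<1$, the number of observations necessary and sufficient for (3) is of order
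$$p\,\min\Big\{\sqrt{rn},\ \frac{r}{\sqrt{1-\rho}}\Big\}.\tag{5}$$
With no restriction on the poles it is of order $p\sqrt{rn}$. The tuned estimator (4) has squared error at most a constant times $\sigma^2/N$ times the same quantities (Theorem 2.5). For fixed $\rho$, therefore, white inputs match the oracle up to a constant, with no logarithmic loss. Theorem 2.2 refines (5) to each configuration of stable poles and to each individual stable system.

Section 2 states the results and compares them with earlier work. Section 3 outlines the arguments, and Section 4 discusses what remains open. Complete proofs are in the supplementary material.

## 2. Main Results

The letters $c,C$ denote positive universal constants that may change between occurrences, and $a\asymp b$ means $cb\le a\le Cb$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix.

### 2.1 Results for the Statistical Dimension

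Let $f'(h;x)$ be the directional derivative of $f$ at $h$. The tangent cone of $\{f\le f(h)\}$ at $h$ and its *statistical dimension* are
$$T:=\{x:f'(h;x)\le0\},\qquad \delta(h):=\mathbb E\|\Pi_TZ\|^2,\quad Z\sim N(0,I_d),$$
where $\Pi_T$ is the projection onto $T$. The number $\delta(h)$ is the sample complexity of (3), in a sense made precise in Corollary 2.4.

Let $\mathcal H(h)=U\Sigma V^\top$ be a compact singular value decomposition. Let $\mathcal H^*$ be the adjoint of $\mathcal H$, which sums blocks along antidiagonals. Our bounds involve two subgradients of $f$ at $h$:
$$v:=\mathcal H^*(UV^\top),\qquad v^*:=\operatorname*{argmin}_{z\in\partial f(h)}\|z\|.$$
They satisfy (see Section A)
$$f(h)/\|h\|\le\|v^*\|\le\|v\|\le\sqrt{rn}.\tag{6}$$

**Theorem 2.1.** *For every system (1), stable or not, and every $n\ge r$,*
$$c\,p\,(r+\|v^*\|)\le\delta(h)\le C\,p\,(r+\|v\|).$$

Now suppose that the poles $a_1,\dots,a_r$, listed with multiplicity, have modulus at most $\rho<1$. Define
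$$\Lambda(\theta):=\sum_{j=1}^r\frac{1-|a_j|^2}{|1-a_je^{\mathrm i\theta}|^2},\qquad \tau:=\max_\theta\Lambda(\theta),\qquad \kappa^2:=\int_0^{2\pi}\Lambda(\theta)^2\,\frac{d\theta}{2\pi}.$$
The function $\Lambda$ is the group delay of the all-pass filter with these poles, so $\tau$ measures the memory of the system. The Fourier coefficients of $\Lambda$ are $\operatorname{tr}A^{|t|}$. Hence
$$\kappa^2=r^2+2\sum_{t\ge1}(\operatorname{tr}A^t)^2=\sum_{j,k}\frac{1+a_j\bar a_k}{1-a_j\bar a_k},\qquad r\le\kappa\le\sqrt{r\tau}\le\tau\le\frac{2r}{1-\rho}.\tag{7}$$

**Theorem 2.2.** *Suppose all poles lie in the open unit disc.*

1. *If $n\ge4\tau\log_2(4\tau)$, then $\|v^*\|\ge\|v\|-2$, and so $\delta(h)\asymp p\,(r+\|v\|)$.*
2. *If $n\ge4\tau$, then $\|v\|\le3\kappa$, and so $\delta(h)\le Cp\kappa$.*
3. *If $n\ge4\tau$, some system of order $r$ with the same poles has $\delta\ge cp\kappa$.*

The first part computes the sample complexity of a given system from one singular value decomposition. The other two show that $p\kappa$ is the exact worst case for a given set of poles.

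**Remark 2.1 (The role of the pole locations).** If all poles equal $\rho$, then $\kappa\asymp r/\sqrt{1-\rho}$. If they are $\rho$ times the $r$th roots of unity, then $\kappa^2=r^2(1+\rho^{2r})/(1-\rho^{2r})$, which is of order $r^2$ whenever $\rho\le1-1/r$. Light damping is thus much more costly when the poles cluster.

**Corollary 2.3.** *Let $1\le r\le n$ and $0\le\rho<1$. Every system of order $r$ with poles of modulus at most $\rho$ has $\|v\|\le5r/\sqrt{1-\rho}$, and the supremum of $\delta(h)$ over these systems is of the order (5). The supremum over all systems of order $r$ is of order $p\sqrt{rn}$. For $p=1$ and $h_t=a^t$ with $|a|\le1$,*
$$\delta(h)\asymp\sqrt{\min\{n,\,(1-|a|)^{-1}\}}.$$

### 2.2 Results for Exact Recovery

**Corollary 2.4.** *Let the inputs be white, $\sigma=0$ and $u>0$. Each of the following holds with probability at least $1-4\exp\{-u^2/(8\delta(h)+8u)\}$.*

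1. *If $N\ge\delta(h)+u$, then $h$ is the unique solution of (3).*
2. *If $N\le\delta(h)-u$, then $h$ is not a solution of (3).*

The existence of this transition is due to Amelunxen et al. (2014). Our contribution is its location.

**Remark 2.2 (Comparison to existing results).** For the integrator, Corollary 2.3 improves the lower bound $n^{1/3}$ of Sun, Oymak and Fazel (2022, Theorem 2) to $\sqrt n$ and supplies the matching upper bound. For fixed $\rho<1$, it gives $O(pr)$ observations with white inputs, below their bound $O(pr\log^2n)$ for shaped inputs. Least squares needs $N\ge d$; see Oymak and Ozay (2018) for its analysis. Fattahi (2020) obtains small sample guarantees for stable systems with an $\ell_1$ penalty, which exploits decay of the impulse response rather than low order.

### 2.3 Results for the Penalized Estimator

For $\lambda>0$ put
$$D_\lambda:=p\,(r+\lambda^{-2}+\lambda^2\|v\|^2).$$

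**Theorem 2.5.** *Let $\sigma,\lambda,u>0$. Suppose that either*

- *(a) the inputs are white and $N\ge C(D_\lambda+u)$, or*
- *(b) $X$ is fixed and $\frac N4\|x\|^2\le\|Xx\|^2\le4N\|x\|^2$ for all $x$.*

*Then, with probability at least $1-3e^{-u}$,*
$$\|\hat h_\lambda-h\|^2\le C\sigma^2\,\frac{D_\lambda+u}{N}.$$

If $s\ge r+\|v\|$ and $\lambda=s^{-1/2}$, then $D_\lambda\le2ps$. Each upper bound on $\delta(h)$ above therefore becomes an error bound on multiplying by $\sigma^2/N$. The choice $\lambda=1$ uses no knowledge of the system. It gives $D_1\le Cpr^2/(1-\rho)$, which is still free of $n$.

**Remark 2.3 (The bound cannot be improved by tuning).** Suppose $X^\top X=NI$. By Oymak and Hassibi (2016, Theorem 1.1),
$$\lim_{\sigma\downarrow0}\frac N{\sigma^2}\,\mathbb E\|\hat h_\lambda-h\|^2=\mathbb E\operatorname{dist}^2\big(Z,\lambda\sqrt p\,\partial f(h)\big).$$
The right side is at least $\delta(h)$, because $\partial f(h)$ lies in the polar cone of $T$. Our lower bounds on $\delta(h)$ thus apply to the low noise risk for every $\lambda$.

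**Remark 2.4 (Comparison to existing results).** The squared error bound of Sun, Oymak and Fazel (2022, Theorem 1) is linear in $n$, up to logarithms. The bounds of Djehiche and Mazhar (2022) also grow polynomially with $n$. These papers control stronger norms of the Hankel error, and the second allows process noise and several outputs.

Shah et al. (2012) obtain squared error of order $N^{-1/2}$ for an atomic norm equivalent to the Hankel nuclear norm, and ask for faster rates. Theorem 2.5 gives the rate $N^{-1}$, uniformly in $n$, for the Hankel penalty itself. It does not cover their estimator, since equivalent norms can have different tangent cones.

Lee (2020) analyzes a multiscale singular value method that uses the order $r$. When $N\gtrsim np\log(np)$, its squared error is of order $\sigma^2r(p+\log n)\log n/N$, apart from truncation terms. Our bound is smaller for well damped systems and holds with far fewer observations. For poles very near the unit circle, Remark 2.3 shows that (4) cannot match his rate.

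### 2.4 A Result for a Single Trajectory

In practice the observations are often consecutive outputs of one long experiment. Exact recovery with $N$ much smaller than $n$ is possible in this case too.

**Proposition 2.6.** *Let $p=1$ and $\sigma=0$, and suppose the system is stable with $n\ge4\tau$. In (2), let $X_{it}=\epsilon_{i-t}$, where the $\epsilon_j$ are independent random signs. Put $M=N+2n-2$. If*
$$N\ge C\,r\tau\log^2(2r\tau)\log^2M,$$
*then $h$ is the unique solution of (3) with probability at least $1-1/M$.*

## 3. Proof Ideas

We work with Gaussian widths of tangent cones, following Chandrasekaran et al. (2012). Let $P_1=UU^\top$, $P_2=VV^\top$ and
$$\nu(x):=\|(I-P_1)\mathcal H(x)(I-P_2)\|_*.$$
Every unit vector in $T$ satisfies $\nu(x)\le\|v\|$. Bounding $\langle Z,x\rangle$ by a dual norm of $Z$ leads at best to a bound quadratic in $\|v\|$, which is trivial for the integrator. We keep the Euclidean constraint and reduce the problem to the set $\{\|x\|\le1,\ f(x)\le s\}$, whose squared width is only linear in $s$. Guntuboyina et al. (2020) use widths of such localized balls to control the tangent cones of trend filtering.

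The difficulty is that the cone controls the seminorm $\nu$ rather than $f$. To compare the two, we expand $\mathcal H(x)$ into rank one matrices built from truncated sinusoids, with coefficients whose norms sum to at most $Cf(x)$. This is a finite version of the description of trace class Hankel operators due to Peller (2003, Chapter 6), Coifman and Rochberg (1980) and Rochberg (1987).

The main step is to show that an arbitrary subspace of dimension $r$ correlates with only $O(r)$ of these sinusoids, counted over all scales together. Counting each scale separately would lose a factor $\log n$. It follows that $f\le2\nu$ on a subspace of codimension $O(pr)$. A covering argument, of the kind used by Litvak et al. (2006) to extend entropy bounds from sections, then adds only $O(pr)$ to the squared width.

For the lower bound we move in the direction of steepest descent, $-v^*$. The resulting decrease of $f$ pays for an arbitrary perturbation of the first $\lfloor\|v^*\|\rfloor$ lags. For stable systems and long horizons, $v$ is almost orthogonal to $\partial f(h)-v$, and the two bounds meet.

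## 4. Discussion

### 4.1 Systems with long memory

Theorem 2.1 holds for all systems, and Corollary 2.3 is sharp for all $r$, $n$ and $\rho$. For an individual system outside the range of Theorem 2.2(1), however, we have not shown in general that the two sides of Theorem 2.1 agree. By (6), they do whenever $f(h)/\|h\|\asymp\|v\|$. We do not know whether $\|v\|\le C(r+\|v^*\|)$ always holds.

### 4.2 Other models and data-dependent tuning

We treat one output and no process noise. Several outputs share the same inputs, so their measurement matrix no longer has independent entries. We do not claim that Proposition 2.6 is sharp. Finally, the estimator (4) uses $\sigma$, and its best rate requires an upper bound on $r+\|v\|$.

# Supplementary Material

Section A collects the known results that we use. Section B proves the main results from a width bound, which is established in Section C. Section D proves two auxiliary lemmas.

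## A. Preliminaries

By Watson (1992) and the chain rule,
$$\partial f(h)=\{v+\mathcal H^*(W):\ W=(I-P_1)W(I-P_2),\ \|W\|\le1\}.\tag{8}$$
Consequently
$$f(h+x)-f(h)\ge f'(h;x)=\max_{z\in\partial f(h)}\langle z,x\rangle=\langle v,x\rangle+\nu(x).\tag{9}$$
Every subgradient $z$ has $\langle z,h\rangle=f(h)$, and $v$ is a subgradient. An antidiagonal has at most $n$ blocks, so $\|v\|\le\sqrt n\,\|UV^\top\|_F=\sqrt{rn}$. This proves (6). The triangle inequality also gives
$$f(x)\le\nu(x)+\|P_1\mathcal H(x)\|_*+\|\mathcal H(x)P_2\|_*.\tag{10}$$

The Gaussian width of a set $K$ is $w(K)=\mathbb E\sup_{x\in K}\langle Z,x\rangle$. Let $\mathbb B$ be the Euclidean unit ball. The statistical dimension of a closed convex cone $\mathcal C\subset\mathbb R^d$ is monotone under inclusion. It satisfies (Amelunxen et al., 2014)
$$w^2(\mathcal C\cap\mathbb B)\le\delta(\mathcal C)\le w^2(\mathcal C\cap\mathbb B)+1,\qquad \delta(\mathcal C)+\delta(\mathcal C^\circ)=d,\tag{11}$$
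where $\mathcal C^\circ$ is the polar cone.

**Theorem A.1** (Amelunxen et al., 2014, Theorem 7.1). *A uniformly random subspace of codimension at least $\delta(\mathcal C)+u$ meets $\mathcal C\setminus\{0\}$ with probability at most $4\exp\{-u^2/(8m+8u)\}$, where $m=\min\{\delta(\mathcal C),\delta(\mathcal C^\circ)\}$.*

**Theorem A.2** (Gordon, 1988). *If $X$ has $N$ rows and independent standard normal entries, and $\Omega$ is a closed subset of the unit sphere, then $\min_{x\in\Omega}\|Xx\|\ge\sqrt{N-1}-w(\Omega)-\sqrt{2u}$ with probability at least $1-e^{-u}$.*

**Theorem A.3** (Krahmer, Mendelson and Rauhut, 2014, Theorem 1.1). *Let $\Psi$ consist of $N$ fixed rows of an $M\times M$ circulant matrix generated by independent random signs. If $s\ge3$ and $N\ge Cs\log^2s\log^2M$, then with probability at least $1-1/M$ all $s$-sparse $x$ satisfy $\frac N2\|x\|^2\le\|\Psi x\|^2\le\frac{3N}2\|x\|^2$.*

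Finally, let $K\subset\mathbb B$ and let $Q$ be a fixed matrix. The Sudakov–Fernique inequality and Gaussian concentration give, for a standard normal vector $Z$ and with probability at least $1-e^{-u}$,
$$\sup_{x\in K}\langle Z,Qx\rangle\le\|Q\|\,\big(w(K)+\sqrt{2u}\big).\tag{12}$$

## B. Proofs of the Main Results

### B.1 Proof of Theorem 2.1

Put $K(s):=\{x:\|x\|\le1,\ \nu(x)\le s\}$. The following bound is proved in Section C.

**Proposition B.1.** *For every $s>0$, $w(K(s))\le C\sqrt{p(r+s)}$.*

*Upper bound.* By (9), $T\cap\mathbb B\subset K(\|v\|)$. Apply Proposition B.1 and (11).

*Lower bound.* The sequences $x_t=GA^tB'$ with $B'\in\mathbb R^{r\times p}$ form a subspace $Y$. By observability it has dimension $pr$. For $x\in Y$, the columns of $\mathcal H(x)$ lie in the range of $U$, so $\nu(x)=0$. Thus $T$ contains a half-space of $Y$, and $\delta(h)\ge pr-\frac12\ge pr/2$.

Let $k=\lfloor\|v^*\|\rfloor$. We may assume $k\ge1$, and (6) gives $k\le n$. Put $e=-v^*/\|v^*\|$. Since $\langle z,v^*\rangle\ge\|v^*\|^2$ for all $z\in\partial f(h)$, we have $f'(h;e)=-\|v^*\|$.

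Let $x\in\mathbb B$ vanish at all lags $t\ge k$. Then $\mathcal H(x)$ has at most $k$ nonzero rows and Frobenius norm at most $\sqrt k$, so $f(x)\le k$. Therefore
$$f'(h;e+x)\le-\|v^*\|+k\le0,$$
which means $(e+x)/2\in T\cap\mathbb B$. These $x$ fill a unit ball of dimension $pk$. Hence $w(T\cap\mathbb B)\ge c\sqrt{pk}$, and (11) gives $\delta(h)\ge cp\|v^*\|$. ∎

### B.2 Proof of Theorem 2.2

Call a real pair $(G,A)$ *normalized* if $A^\top A+G^\top G=I$, where $G$ may have several rows. An observable pair with stable $A$ becomes normalized after changing basis by the square root of its observability Gramian. The next lemma is proved in Section D.

**Lemma B.2.** *Let $(G,A)$ be normalized, with eigenvalues $a_1,\dots,a_r$ in the open unit disc, and put $\Phi(z)=G(I-zA)^{-1}$. Then*
$$\|\Phi(e^{\mathrm i\theta})\|_F^2=\Lambda(\theta),\qquad \|A^n\|\le\varepsilon:=2^{-\lfloor n/(4\tau)\rfloor}.$$

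Throughout this proof $n\ge4\tau$, so $\varepsilon\le1/2$. For a normalized pair, let $O$ be the matrix with block rows $GA^i$, $0\le i<n$. Then $O^\top O=I-(A^n)^\top A^n$, and so
$$\text{all singular values of }O\text{ lie in }[\sqrt3/2,\,1].\tag{13}$$

**Part 2.** Let $(G_1,A_1)$ and $(G_2,A_2)$ be normalized versions of $(G,A)$ and $(B^\top,A^\top)$. Define $O_k$ and $\Phi_k$ accordingly. The ranges of $O_1$ and $O_2$ are those of $U$ and $V$. By (13), $U=O_1R_1$ and $V=O_2R_2$ with $\|R_k\|\le2/\sqrt3$. Thus $UV^\top=O_1SO_2^\top$ with $\|S\|\le4/3$, and
$$\sum_tv_tz^t=\Phi_1(z)\,(I-z^nA_1^n)\,S\,(I-z^nA_2^n)^\top\,\Phi_2(z)^\top.\tag{14}$$
At $z=e^{\mathrm i\theta}$ this has norm at most $\frac32\cdot\frac43\cdot\frac32\,\Lambda(\theta)=3\Lambda(\theta)$. Parseval's identity gives $\|v\|\le3\kappa$. The bound on $\delta(h)$ follows from Theorem 2.1 and $r\le\kappa$.

**Part 1.** Let $x$ consist of the first $2n-1$ Taylor coefficients of $\Phi_1(z)S\Phi_2(z)^\top$. The assumption on $n$ gives $\varepsilon\le1/(2\tau)$. Comparing with (14) and using $\kappa\le\tau$,
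$$\|v-x\|\le\tfrac43(2\varepsilon+\varepsilon^2)\kappa\le4\varepsilon\kappa\le2.$$

We claim that $\nu(x)=0$. We have
$$x_{i+j}=\sum_{a+b=i+j}G_1A_1^a\,S\,(G_2A_2^b)^\top,$$
and each term has either $a\ge i$ or $b>j$, but not both. The terms with $a\ge i$ sum to $G_1A_1^i$ times a matrix depending only on $j$. The others sum to a row vector depending only on $i$ times $(G_2A_2^j)^\top$. Hence $\mathcal H(x)=O_1Y_1+Y_2O_2^\top$ for some matrices $Y_1,Y_2$, which proves the claim.

By (8), $v^*-v$ is therefore orthogonal to $x$. If $\Pi$ is the projection onto the span of $x$, then
$$\|v^*\|\ge\|\Pi v^*\|=\|\Pi v\|\ge\|v\|-\|v-x\|\ge\|v\|-2.$$
Since $r\ge1$, the two bounds of Theorem 2.1 now agree up to constants.

**Part 3.** By (6) and Theorem 2.1, it suffices to find a system with the given poles and $f(h)\ge\kappa\|h\|/2$. We may take $p=1$ and pad $B$ with zero columns afterwards.

Let $(G,A)$ be normalized with these poles, where $G$ is a row vector. The $(r+1)\times r$ matrix obtained by stacking $A$ on $G$ has orthonormal columns. Completing it to an orthogonal matrix produces $b_0\in\mathbb R^r$ with $AA^\top+b_0b_0^\top=I$. Thus $(b_0^\top,A^\top)$ is normalized, and
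$$\sum_{j\ge0}(A^jb_0)(A^jb_0)^\top=I.\tag{15}$$
In particular $b_0$ is cyclic for $A$. Every $b\in\mathbb R^r$ therefore equals $Y_bb_0$ for a unique matrix $Y_b$ that is a polynomial in $A$, and $Y_b$ is linear in $b$.

Let $h_t=GA^tb$. Then $\|h\|\le\|b\|$, and $\mathcal H(h)=O_1Y_bO_2^\top$, where $O_1,O_2$ belong to the two normalized pairs. By (13),
$$f(h)\ge\tfrac34\|Y_b\|_*\ge\tfrac34\operatorname{tr}Y_b.$$
Write $\operatorname{tr}Y_b=\langle b,b_1\rangle$. Then $\langle A^jb_0,b_1\rangle=\operatorname{tr}A^j$, so (15) and (7) give $\|b_1\|^2=(\kappa^2+r^2)/2$. At $b=b_1$ we obtain
$$f(h)/\|h\|\ge3\kappa/(4\sqrt2)>\kappa/2.$$
Cyclic vectors are dense, so a small perturbation of $b_1$ gives a minimal realization and preserves the strict inequality. ∎

### B.3 Proofs of Corollary 2.3 and Corollary 2.4

*Proof of Corollary 2.3.* If $n\ge8r/(1-\rho)$, then $n\ge4\tau$, and Theorem 2.2(2) and (7) give $\|v\|\le3\sqrt2\,r/\sqrt{1-\rho}$. Otherwise $\|v\|\le\sqrt{rn}\le\sqrt8\,r/\sqrt{1-\rho}$. With (6) and Theorem 2.1, this proves all the upper bounds.

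If $n<8r$, the bound $\delta(h)\ge pr/2$ proves the lower bound in (5). Otherwise place all poles at $a=\min\{\rho,\,1-8r/n\}$. Then $4\tau\le8r/(1-a)\le n$ and
$$\kappa^2\ge\frac{r^2}{2(1-a)}=\min\Big\{\frac{r^2}{2(1-\rho)},\ \frac{rn}{16}\Big\},$$
so Theorem 2.2(3) applies. Letting $\rho\uparrow1$ handles the unrestricted class.

For $h_t=a^t$, we have $f(h)=\sum_{i<n}a^{2i}\asymp\min\{n,(1-|a|)^{-1}\}$ and $\|h\|^2\le2f(h)$. Now use (6) and Theorem 2.1. ∎

*Proof of Corollary 2.4.* If $\ker X\cap T=\{0\}$, then (9) shows that $h$ is the unique solution. Theorem A.1 gives the first part.

If $h$ is a solution, then the range of $X^\top$ meets $\partial f(h)\subset T^\circ\setminus\{0\}$. When $N\le\delta(h)-u$, this range is a uniformly random subspace of codimension $d-N\ge\delta(T^\circ)+u$. Theorem A.1 applied to $T^\circ$ gives the second part. ∎

### B.4 Proof of Theorem 2.5

Fix $k\ge r+u/p$. We first show that, with probability at least $1-2e^{-u}$,
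$$\sup_{x\in K(k)}\langle X^\top\xi,x\rangle\le C_1\sqrt{Npk}\tag{16}$$
for a universal constant $C_1$. In case (b), this follows from (12) and Proposition B.1. In case (a), $X^\top\xi/\|\xi\|$ is a standard normal vector, and $\|\xi\|\le2\sqrt N$ except with probability $e^{-N/2}\le e^{-u}$. The same two results then apply.

Take $k=r+u/p+4C_1^2\lambda^{-2}$ and put $e=\hat h_\lambda-h$. By (16) and homogeneity,
$$\langle X^\top\xi,e\rangle\le C_1\sqrt{Npk}\,\Big(\|e\|+\frac{\nu(e)}k\Big)\le\sqrt{Np}\,\Big(C_1\sqrt k\,\|e\|+\frac\lambda2\nu(e)\Big).$$
Compare the objective in (4) at $\hat h_\lambda$ and at $h$, and use (9). This gives
$$\tfrac12\|Xe\|^2+\tfrac12\lambda\sigma\sqrt{Np}\,\nu(e)\le\sigma\sqrt{Np}\,\big(C_1\sqrt k+\lambda\|v\|\big)\|e\|.\tag{17}$$

In particular $\nu(e)\le s\|e\|$ with $s=k+2\|v\|$. Since $2\|v\|\le\lambda^{-2}+\lambda^2\|v\|^2$, Proposition B.1 gives $w^2(K(s))\le C(D_\lambda+u)$. In case (a), Theorem A.2 now yields $\|Xe\|^2\ge N\|e\|^2/4$ outside an event of probability $e^{-u}$. In case (b), this inequality is assumed. Substituting it in (17),
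$$\|e\|\le8\sigma\sqrt{p/N}\,\big(C_1\sqrt k+\lambda\|v\|\big),$$
which proves the theorem. ∎

### B.5 Proof of Proposition 2.6

Since $p=1$, Hankel matrices are symmetric and $P_1=P_2$. The generating function of the rows of $U$ is $\Phi_1(z)(I-z^nA_1^n)R_1$, whose squared norm on the unit circle is at most $3\tau$. The rows of $U^\top\mathcal H(x)$ are segments of the correlations of $x$ with the columns of $U$. By Parseval's identity,
$$\|P_1\mathcal H(x)\|_*\le\sqrt r\,\|U^\top\mathcal H(x)\|_F\le\sqrt{3r\tau}\,\|x\|.$$

Every entry of $x$ occurs on the diagonal or the first superdiagonal of $\mathcal H(x)$, so $\|x\|_1\le2f(x)$. For $x\in T$, Theorem 2.2(2) gives $\nu(x)\le3\sqrt{r\tau}\,\|x\|$. Hence (10) implies
$$\|x\|_1\le13\sqrt{r\tau}\,\|x\|\qquad(x\in T).$$

The matrix $X$ consists of columns of a matrix $\Psi$ as in Theorem A.3. Apply that theorem with $s=\lceil1600\,r\tau\rceil$, and let $x\in T\cap\ker X$. Split $x$ into pieces $x^{(0)},x^{(1)},\dots$ of $s$ coordinates each (the last possibly fewer), in decreasing order of magnitude. Then $\sum_{j\ge1}\|x^{(j)}\|\le\|x\|_1/\sqrt s$. Also $Xx=0$ gives $\|x^{(0)}\|\le\sqrt3\sum_{j\ge1}\|x^{(j)}\|$. Therefore
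$$\|x\|\le3\|x\|_1/\sqrt s\le\tfrac{39}{40}\|x\|,$$
so $x=0$. By (9), $h$ is the unique solution. ∎

## C. Proofs of Key Technical Results

### C.1 A rank one expansion of Hankel matrices

We construct a family of *windows* $(\eta,J)$. Here $\eta$ is a function from $\{0,\dots,2n-2\}$ to $[0,1]$, and $J$ is an initial or final segment of $\{0,\dots,n-1\}$. The family has three properties.

- **(W1)** The functions $\eta$ sum to one.
- **(W2)** If $0\le i,j<n$ and $\eta(i+j)\ne0$, then $i,j\in J$.
- **(W3)** For every $L>0$, at most three windows have $L\le|J|<2L$.

If $n\le8$, use the single window $\eta=1$, $J=\{0,\dots,n-1\}$. Otherwise let $m$ be the largest power of two with $2m\le n-1$, so that $m\ge\max\{4,n/4\}$. Put $\phi(s)=\min\{1,(2-s)_+\}$.

- The left windows are $\phi(t/4)$ with $J=\{0,\dots,7\}$, and $\phi(t/\ell)-\phi(2t/\ell)$ with $J=\{0,\dots,2\ell-1\}$ for the powers of two $8\le\ell\le m$. They sum to $\phi(t/m)$.
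- The right windows are their images under $t\mapsto2n-2-t$ and $i\mapsto n-1-i$.
- The middle window is $1-\phi(t/m)-\phi((2n-2-t)/m)$, with $J=\{0,\dots,n-1\}$.

Properties (W1)–(W3) follow from these formulas.

A *cell* is a triple $\alpha=(\eta,J,\omega)$, where $\omega$ is one of the $2|J|$ frequencies $\pi k/|J|$, $0\le k<2|J|$. Put $L_\alpha=|J|$. Let $e_\alpha\in\mathbb C^n$ be the unit vector with entries $|J|^{-1/2}e^{\mathrm i\omega j}$ for $j\in J$ and zero elsewhere. Define
$$F_\alpha:=e_\alpha\otimes I_p,\qquad c_\alpha(x):=\sum_t\eta(t)e^{-\mathrm i\omega t}x_t\in\mathbb C^{1\times p}.$$

**Lemma C.1.** *There is a universal constant $C_0$ such that, for all $x$,*
$$\mathcal H(x)=\frac12\sum_\alpha e_\alpha\,c_\alpha(x)\,F_\alpha^\top,\qquad \sum_\alpha\frac{\|c_\alpha(x)\|^2}{2L_\alpha}\le\|x\|^2,\qquad \sum_\alpha\|c_\alpha(x)\|\le C_0f(x).$$

*Proof.* By (W2), $\eta x$ is supported in $J+J$, an interval of fewer than $2|J|$ integers. Discrete Fourier inversion gives
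$$\eta(t)x_t=\frac1{2|J|}\sum_\omega e^{\mathrm i\omega t}c_\alpha(x)\qquad(t\in J+J).$$
Also by (W2), the blocks of $\mathcal H(\eta x)$ vanish outside $J\times J$. Summing over windows proves the first claim. The second follows from Parseval's identity and $\sum\eta^2\le1$.

We turn to the third claim. At most two windows have $|J|\le8$. Since $\|x_t\|\le f(x)$, they contribute at most $Cf(x)$.

To each other window attach an interval $I\subset J$. Take $I=\{\ell/8,\dots,2\ell-1\}$ for a left window, its reflection for a right window, and $I=J$ for the middle window. Each index belongs to at most nine of these intervals. Let $q(t)$ count the pairs $(i,j)\in I^2$ with $i+j=t$. This is a tent function with slopes $\pm1$, and $|J|/8\le q\le|J|$ on the support of $\eta$.

Let $\psi=\eta/q$ on that support and $\psi=0$ elsewhere. As a function of a real variable, $\psi$ is continuous, is supported on an interval of length at most $2|J|$, and is smooth except at five points at most. Away from those points, $|\psi^{(k)}|\le C|J|^{-k-1}$ for $k=0,1,2$. Hence
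$$\sum_t|\psi(t)|\le C,\qquad \sum_t|\psi(t+1)-2\psi(t)+\psi(t-1)|\le C|J|^{-2}.$$
It follows that $\hat\psi(\theta)=\sum_t\psi(t)e^{-\mathrm i\theta t}$ satisfies $|\hat\psi(\theta)|\le C/(1+|J|^2\theta^2)$ for $|\theta|\le\pi$. Therefore
$$\sup_\theta\sum_\omega|\hat\psi(\theta+\omega)|\le C.\tag{18}$$

For any $n\times np$ matrix $M$ with blocks $M_{ij}$, set
$$\tilde c_\alpha(M)=\sum_{i,j\in I}\psi(i+j)e^{-\mathrm i\omega(i+j)}M_{ij}.$$
This is linear in $M$, and $\tilde c_\alpha(\mathcal H(x))=c_\alpha(x)$. If $M$ has rank one, say $M_{ij}=a_ib_j$, then
$$\tilde c_\alpha(M)=\int_0^{2\pi}\hat\psi(\theta+\omega)\Big(\sum_{i\in I}a_ie^{\mathrm i\theta i}\Big)\Big(\sum_{j\in I}b_je^{\mathrm i\theta j}\Big)\frac{d\theta}{2\pi}.$$
By (18) and the Cauchy–Schwarz inequality, $\sum_\omega\|\tilde c_\alpha(M)\|\le C\|a_I\|\|b_I\|$, where the subscript denotes restriction to $I$. The intervals overlap boundedly, so the sum over windows is at most $C\|a\|\|b\|$. Applying this to each term of the singular value decomposition of $\mathcal H(x)$ finishes the proof. ∎

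### C.2 A subspace correlates with few cells

**Lemma C.2.** *If $P$ is an orthogonal projection of rank $r$ on $\mathbb R^{np}$, then $\sum_\alpha\|PF_\alpha\|^4\le Cr$.*

*Proof.* Let $P_{ij}$ be the $p\times p$ blocks of $P$, and put $b_i^2=\sum_j\|P_{ij}\|_F^2$, so that $\sum_ib_i^2=r$. We have
$$\|PF_\alpha\|^2=\|F_\alpha^*PF_\alpha\|\le\frac1{|J|}\sum_{i\in J}\Big\|\sum_{j\in J}e^{\mathrm i\omega j}P_{ij}\Big\|_F.$$
By Parseval's identity, the $i$th summand has $\ell_2$ norm over $\omega$ at most $\sqrt{2|J|}\,b_i$. For each window, Minkowski's inequality therefore gives
$$\sum_\omega\|PF_\alpha\|^4\le\frac2{|J|}\Big(\sum_{i\in J}b_i\Big)^2.$$

Suppose $J=\{0,\dots,L-1\}$. Since $\sum_{i<L}(i+1)^{-1/2}\le2\sqrt L$, the Cauchy–Schwarz inequality bounds the right side by
$$4\sum_{i<L}b_i^2\sqrt{(i+1)/L}.$$
For fixed $i$, the sum of $\sqrt{(i+1)/L}$ over windows with $L\ge i+1$ is at most $C$, by (W3). Initial segments thus contribute at most $Cr$ in total. Final segments are handled by reflection. ∎

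**Lemma C.3.** *There is a subspace $E\subset\mathbb R^d$ of codimension at most $Cpr$ on which $f\le2\nu$.*

*Proof.* Put $\gamma=1/(2C_0)$. Call a cell *bad* if $\|P_1e_\alpha\|>\gamma$ or $\|P_2F_\alpha\|>\gamma$. Apply Lemma C.2 to $P_2$, and with $p=1$ to $P_1$. This shows that there are at most $Cr$ bad cells.

Let $E$ be the set of $x$ with $c_\alpha(x)=0$ for all bad $\alpha$. Each bad cell imposes at most $2p$ real linear constraints. For $x\in E$, Lemma C.1 gives
$$\|P_1\mathcal H(x)\|_*+\|\mathcal H(x)P_2\|_*\le\gamma\sum_\alpha\|c_\alpha(x)\|\le f(x)/2.$$
The conclusion follows from (10). ∎

### C.3 Proof of Proposition B.1

We first treat the norm $f$, using the thresholding argument familiar from Besov bodies (Donoho and Johnstone, 1998).

**Lemma C.4.** *For $s>0$, the set $K_0(s)=\{x:\|x\|\le1,\ f(x)\le s\}$ has width at most $C\sqrt{ps}$.*

*Proof.* Put $Z_\alpha=(2L_\alpha)^{-1/2}\sum_{t\in J+J}e^{-\mathrm i\omega t}Z_t$. This is a centered Gaussian vector with $\mathbb E\|Z_\alpha\|^2\le p$, and hence $\mathbb E\|Z_\alpha\|^6\le15p^3$.

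Let $\mu=\sqrt{p/s}$. For $x\in K_0(s)$, (W1), Parseval's identity and Lemma C.1 give
$$\langle Z,x\rangle\le\sum_\alpha\frac{\|Z_\alpha\|\,\|c_\alpha(x)\|}{\sqrt{2L_\alpha}}\le C_0\mu s+\Big(\sum_\alpha\big(\|Z_\alpha\|-\mu\sqrt{2L_\alpha}\big)_+^2\Big)^{1/2}.$$
Since $(a-b)_+^2\le\min\{a^2,a^6/b^4\}$, each term of the last sum has mean at most $4p\min\{1,s^2/L_\alpha^2\}$. A window has $2|J|$ cells. By (W3), the sum therefore has mean at most
$$8p\sum_{\text{windows}}\min\{|J|,\,s^2/|J|\}\le Cps.$$
Jensen's inequality completes the proof. ∎

*Proof of Proposition B.1.* The set $K(s)$ is a symmetric compact convex subset of $\mathbb B$. With $E$ as in Lemma C.3, we have $K(s)\cap E\subset K_0(2s)$. Lemma D.1 below and Lemma C.4 give
$$w(K(s))\le C\sqrt{pr}+5\,w(K_0(2s))\le C\sqrt{p(r+s)}.\qquad∎$$

## D. Additional Technical Results and Proofs

### D.1 The width of a body and of its sections

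**Lemma D.1.** *If $K\subset\mathbb B$ is symmetric, compact and convex, and $E$ is a subspace of codimension $k$, then $w(K)\le4\sqrt k+5\,w(K\cap E)$.*

*Proof.* Let $\Pi$ be the projection onto $E^\perp$. By the usual volume bound, $\Pi K$ is covered by at most $5^k$ translates of $\frac12\Pi K$ with centers in $\Pi K$. Lift the centers to a set $\mathcal N\subset K$.

For each $x\in K$ there are then $y\in\mathcal N$ and $z\in K$ with $x-y-z/2\in E$. By symmetry and convexity, this vector lies in $\frac52K$. Thus
$$K\subset\mathcal N+\tfrac12K+\tfrac52(K\cap E).$$
Taking widths gives $w(K)\le\sqrt{2k\log5}+\frac12w(K)+\frac52w(K\cap E)$, which implies the claim. ∎

### D.2 Proof of Lemma B.2

Let $|z|=1$ and $R=(I-zA)^{-1}$. We have
$$G^\top G=I-A^\top A=(I-zA)+(I-zA)^*-(I-zA)^*(I-zA).$$
Multiplying by $R^*$ on the left and $R$ on the right gives $\Phi^*\Phi=R+R^*-I$. Taking traces proves the first claim.

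For the second, fix a unit vector $y$ and put $S=\sum_{t\ge0}\|A^ty\|^2=\|Ry\|_{L^2}^2$, where $L^2$ refers to normalized measure on the unit circle. Normalization and stability give
$$\|A^ty\|^2=\sum_{j\ge t}\|GA^jy\|^2,$$
and in particular $\|\Phi y\|_{L^2}=1$. Since $\Phi R=\sum_j(j+1)z^jGA^j$,
$$S=\sum_{j\ge0}(j+1)\|GA^jy\|^2=\langle\Phi Ry,\Phi y\rangle_{L^2}\le\sqrt\tau\,\sqrt S.$$
Thus $S\le\tau$. The sequence $\|A^ty\|$ is nonincreasing, so $\|A^m\|^2\le\tau/(m+1)$ for every $m$. At $m=\lfloor4\tau\rfloor$ this gives $\|A^m\|\le1/2$. Since $\|A\|\le1$, we conclude that $\|A^n\|\le2^{-\lfloor n/m\rfloor}\le\varepsilon$. ∎
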